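\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\mathsf{d}}
\newcommand*\dd{\mathop{}\!\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}

\title[A sharp criterion for kinetic-type Mean Field Games]{A sharp well-posedness criterion for kinetic-type Mean Field Games with local terminal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

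\begin{document}

\begin{abstract}
We determine when a kinetic-type Mean Field Game with a non-separable local Hamiltonian $H$ and a local terminal cost $g$ is well-posed on short time horizons. This happens if and only if the matrix $I+m^0\,\partial_m g\,D^2_{pp}H$, evaluated on the initial density $m^0$, is nowhere singular. No smallness of $H$, $g$ or $m^0$ is needed, and the criterion always holds when $H$ is convex and $g$ is non-decreasing. The initial density needs only one derivative in velocity and one third of a derivative in position, and Sobolev regularity is propagated. When the criterion fails, existence with locally uniform Sobolev bounds fails too. For a class of non-separable quadratic Hamiltonians the same threshold gives existence on every horizon, while at the threshold there may be no solution on any short horizon.
\end{abstract}

\maketitle

\section{Introduction}

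Mean Field Games (MFGs), introduced by Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe equilibria among a continuum of small agents. When the agents control their acceleration, the state is $z=(x,v)\in\Omega:=\mathbb M\times\R^d$, with $\mathbb M=\R^d$ or $\TT^d$. The value function $u$ and the density $m$ then solve
\begin{equation}\label{MFG}
\left\{
\begin{array}{l}
-\partial_tu-v\cdot D_xu-\frac12\Delta_vu+H(t,z,m,D_vu)=0,\\[4pt]
\partial_tm+v\cdot D_xm-\frac12\Delta_vm-\div_v\big(mD_pH(t,z,m,D_vu)\big)=0,\\[4pt]
u(T,z)=g(z,m(T,z)),\qquad m(0,z)=m^0(z),
\end{array}\right.
\end{equation}
in $(0,T)\times\Omega$. Both $H$ and $g$ depend on the pointwise value of $m$. In particular the terminal coupling has no smoothing effect, and it does not become negligible as $T\to0$.

\medskip
\noindent{\bf Literature review.}
The closest work is that of Ambrose, Griffin-Pickering and M\'esz\'aros \cite{AGM}. They write the data as $(-\e H,\delta g)$, take $m^0\in H^s$ with an integer $s>d+1$, and prove existence and local uniqueness when $\e$ and $\delta$ are small. Weak solutions of separable, monotone kinetic models with local couplings are constructed in \cite{GM,Mim}.

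The same restriction appears for uniformly parabolic systems. The theories of Ambrose \cite{Amb} and of Cirant, Gianni and Mannucci \cite{CGM} for general non-separable Hamiltonians require either a smoothing terminal cost or additional smallness. The latter paper also shows that the linear system
\begin{equation}\label{CGM}
-\partial_tu-\Delta u=0,\qquad\partial_tm-\Delta m=\Delta u,\qquad u(T)=\alpha m(T)
\end{equation}
on the torus can be unsolvable along a sequence $T_k\to0$ when $\alpha<-2$. Under monotonicity, weak solutions of congestion models are obtained in \cite{AP}, and classical solutions of first order models with local terminal cost in \cite{Mun}. Without monotonicity, uniqueness and existence can fail on long horizons \cite{BF,CG}. We know of no short-time theory for general $H$ and a large local $g$, kinetic or not.

\medskip
\noindent{\bf Contributions of this paper.}
We replace smallness by a condition that is necessary and sufficient. Set $p^0:=D_v[g(z,m^0(z))]$ and
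\[
\mc N(z,p):=I+m^0(z)\,\partial_mg(z,m^0(z))\,D^2_{pp}H(0,z,m^0(z),p),\qquad \mc N(z):=\mc N(z,p^0(z)).
\]
The condition is
\begin{equation}\label{N}\tag{N}
\det\mc N(z)\ne0\quad\text{for every }z\in\Omega .
\end{equation}
Our data vanish at infinity, so $\mc N(z)\to I$ there. Since $\Omega$ is connected, \eqref{N} is equivalent to uniform positive definiteness of $\mc N$.

We take $m^0$ in the closure $\mc D$ of $C_c^\infty(\Omega)$ among bounded functions that are Lipschitz for the distance $|x-x'|^{1/3}+|v-v'|$. This class contains $H^s$ for every real $s>d+1$, and it asks for only one derivative in $v$, which is what is needed to define $p^0$. Here is a summary of the results; the precise statements are Theorems \ref{thm:D}, \ref{thm:Hs}, \ref{thm:ill} and \ref{thm:quad}.

\begin{thm}\label{main}
Let $H$ and $g$ be sufficiently smooth and let $m^0\in\mc D$. All three may be of any size.
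\begin{enumerate}[(i)]
\item If \eqref{N} holds, then \eqref{MFG} has a locally unique solution for all small $T$ and all data near $m^0$, with Lipschitz dependence on the datum in $L^2$. For data near $m^0$ in $H^s$, with an integer $s>d+1$, we have $u,m\in C_tH^s_z$ and $D_vu,D_vm\in L^2_tH^s_z$, with uniform bounds.
\item If \eqref{N} fails, then both assertions in (i) are false. In particular, for any $\kappa,R>0$ and every small $T$, some datum within distance $\kappa$ of $m^0$ in $H^s$ has no solution of norm at most $R$.
\item Let $H=\frac12|p|^2+B(t,z,m)\cdot p-V(t,z,m)$, with $B,V,g$ bounded. If $1+m\partial_mg\ge c>0$, there is a solution for every $T$ and every $m^0\geq0$. If only $1+m\partial_mg\ge0$, there may be no solution for any small $T$.
\end{enumerate}
\end{thm}

The proof keeps the terminal coupling in the principal part of the problem. For the linearised system, with unknowns $(U,M)$, the time derivative of $\int U(U-\partial_mg\,M)$ is $\int\mc N D_vU\cdot D_vU$ up to lower order terms, and the functional vanishes at $t=T$. This gives the $L^2$ theory. In H\"older spaces we reduce the system to an equation of order zero for $U(T)$, whose symbol is an average of $\mc N$. Thus \eqref{N} plays the part of a Lopatinskii--Shapiro condition at $t=T$. When it fails, oscillations of wavelength comparable to $\sqrt T$ are amplified without bound.

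Several ingredients come from earlier work. The term $\int U\,\partial_mg\,M$ is a weighted form of the Lasry--Lions pairing \cite{LL}, and Tran \cite{Tran} used $L^2$ norms of differences to prove uniqueness for non-convex MFGs. The spaces $X^s$ and the commuting vector fields are those of \cite{AGM}. Our Schauder estimates follow the Littlewood--Paley method of Hao, Wu and Zhang \cite{HWZ}; for a single equation such estimates go back to Lunardi \cite{Lun}. The resonance in Section \ref{sec:ill} is a localised, nonlinear version of the one in \eqref{CGM}. The Hopf--Cole change of unknowns in Section \ref{sec:quad} is classical in MFGs, see \cite{Gue}.

\begin{rmk}\
\begin{enumerate}
\item If $m^0\ge0$, $H$ is convex in $p$ and $g$ is non-decreasing in $m$, then $\mc N(z,p)\ge I$. Short-time well-posedness is then unconditional. For the example $H=|p|^2/(a+m)$ of \cite{AGM}, condition \eqref{N} reads $2m^0\partial_mg>-(a+m^0)$.
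\item In the notation of \cite{AGM}, $\mc N=I+O(\e\delta)$ for bounded $\delta$. Hence \eqref{N} holds in the small-parameter regime of their Theorem 1.1.
\item With the variable $x$ deleted, the proof of (i) applies to uniformly parabolic MFGs on $\R^d$ or $\TT^d$, under the assumption $\mc N>0$. The analogue of $\mc N$ for \eqref{CGM} is $1+\alpha/2$.
\item The horizon in (i) must be short in general, by Theorem \ref{thm:quad}(iii). We do not prove large-time existence for general monotone Hamiltonians, nor uniqueness in part (iii) above.
\end{enumerate}
\end{rmk}

Section \ref{sec:prelim} collects the assumptions and tools. Section \ref{sec:lin} treats the coupled linear system. Parts (i), (ii) and (iii) of Theorem \ref{main} are proved in Sections \ref{sec:lwp}, \ref{sec:ill} and \ref{sec:quad} respectively.

\section{Standing assumptions and preliminaries}\label{sec:prelim}

The first assumption is in force throughout. The second is used only for statements in $H^s$, and follows from the assumptions of \cite{AGM}.

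\begin{hyp}\label{A1}
The function $H:[0,\infty)\times\Omega\times\R\times\R^d\to\R$ is continuous and $C^3$ in $(z,m,p)$, and $g:\Omega\times\R\to\R$ is $C^3$. Both functions and these derivatives are bounded when $(t,m,p)$ stays in a bounded set.
\end{hyp}

\begin{hyp}\label{A2}
For an integer $s\ge d+2$, the same holds with $C^{s+2}$ for $H$ and $C^{s+1}$ for $g$. Moreover $g(\cdot,0)\in H^s$, and $H(t,\cdot,0,0)$ is bounded in $H^s$ for bounded $t$.
\end{hyp}

By interpolation, $D^2_{pp}H$ is continuous in all its arguments. We write $J:=mD_pH$ and $J[m,p]:=J(t,z,m(t,z),p(t,z))$, and similarly for other functions. We also set
\[
L:=\partial_t+v\cdot D_x-\tfrac12\Delta_v,\qquad L^*:=-\partial_t-v\cdot D_x-\tfrac12\Delta_v,\qquad\phi_t(x,v):=(x+tv,v).
\]
A \emph{solution} of \eqref{MFG} is a pair of bounded continuous functions on $[0,T]\times\Omega$, with $D_vu$ bounded, which satisfies the equations in the sense of distributions. Since $m$ then solves a linear Fokker--Planck equation with bounded drift, it remains a probability density if it is one initially. Except in Section \ref{sec:quad}, we assume $T\le1$.

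\subsection{Function spaces}
Let $X^s$ be the space of $w\in C([0,T];H^s)$ for which
\[
\|w\|_{X^s}:=\sup_t\|w(t)\|_{H^s}+\|D_vw\|_{L^2_tH^s}<\infty .
\]
The norm of a pair is the sum of the norms.

For H\"older estimates we view functions on $\TT^d\times\R^d$ as periodic functions on $\R^{2d}$. Put $|z|_a:=|x|^{1/3}+|v|$ and $\delta_\lambda z:=(\lambda^3x,\lambda v)$. Define
\[
[f]_\alpha:=\sup_{z,h}\frac{|f(z+h)-f(z)|}{|h|_a^\alpha}\quad(\alpha=\tfrac12,1),\qquad
[f]_{3/2}:=[D_vf]_{1/2}+\sup_{x,v,h}\frac{|f(x+h,v)-f(x,v)|}{|h|^{1/2}} .
\]
The norm $\|f\|_\alpha:=\|f\|_\infty+[f]_\alpha$ defines a Banach algebra $\mc K^\alpha$, and $\mc K^{3/2}\subset\mc K^1\subset\mc K^{1/2}$. For functions of $(t,z)$ these symbols include a supremum over $t$. The space $\mc D$ is the closure of $C_c^\infty(\Omega)$ in $\mc K^1$.

If $\Theta(z,w)$ has two derivatives that are bounded for bounded $w$, then $f\mapsto\Theta(\cdot,f)$ is Lipschitz on bounded subsets of $\mc K^1$. On such sets the chain rule gives
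\begin{equation}\label{comp}
[\Theta(\cdot,f)]_{3/2}\le C(1+[f]_{3/2}).
\end{equation}

Fix a real even function $\varrho_0$ with $\hat\varrho_0\in C_c^\infty(\R^{2d})$ equal to $1$ near the origin, and let $\hat\varrho_1:=\hat\varrho_0-\hat\varrho_0\circ\delta_2$. Write $\chi_{\lambda,z_0}(z):=\lambda^{-4d}\chi(\delta_{1/\lambda}(z-z_0))$. The \emph{standard blocks} of scale $\lambda$ and centre $z_0$ are $(\varrho_0)_{1,z_0}$ and $(\varrho_1)_{\lambda,z_0}$ with $\lambda=2^{-j}$, $j\ge1$. The Littlewood--Paley description of anisotropic H\"older spaces (\cite[Theorem 2.2]{HWZ} and Bernstein's inequality) states that
\begin{equation}\label{LP}
\|f\|_\alpha\asymp\sup\{\lambda^{-\alpha}|\la f,\Psi\ra|:\Psi\text{ a standard block of scale }\lambda\},\qquad\alpha=\tfrac12,\tfrac32 .
\end{equation}
A general \emph{block} is obtained by replacing $\hat\varrho_i$ with $n\hat\varrho_i$, where $n$ is real, even and smooth. Constants in estimates for blocks depend on finitely many derivatives of $n$ on $\operatorname{supp}\hat\varrho_i$.

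\subsection{Tools for the Kolmogorov operator}
The solution of $L^*w=0$, $w(T)=f$, is $P_{T-t}f$, where
\[
P_\tau f=(G_\tau*f)\circ\phi_\tau,\qquad\hat G_\tau(\zeta)=e^{-q(\tau,\zeta)/2},\qquad q(\tau,\zeta)=\int_0^\tau|\eta+r\xi|^2\dd r,\quad\zeta=(\xi,\eta).
\]
The adjoint semigroup $S_t$ solves $Lw=0$. It is conjugate to $P_t$ by $v\mapsto-v$, so all estimates below hold for both.

The Gaussian $G_t$ equals $(G_1)_{\sqrt t,0}$, and its derivatives have mean zero. Hence
\[
\|D_x^jD_v^kP_tf\|_\infty\le Ct^{-(3j+k)/2}\min\{\|f\|_\infty,\sqrt t\,[f]_1\}\qquad(j+k\ge1).
\]
The same scaling and interpolation give, for $t\le1$ and $\alpha=\frac12,1$,
\begin{equation}\label{smooth}
\begin{gathered}
\|P_tf\|_1+t^{1/4}[P_tf]_{3/2}\le C\|f\|_1,\qquad[P_tf]_\alpha\le Ct^{-\alpha/2}\|f\|_\infty,\\
\|P_t\div_vF\|_\infty+t^{1/4}[P_t\div_vF]_{1/2}\le Ct^{-1/2}\|F\|_\infty .
\end{gathered}
\end{equation}

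Consider
\begin{equation}\label{Kol}
Lw=f+\div_vF,\qquad w(0)=w_0 .
\end{equation}
Testing with $P_\tau\Psi$, for a Schwartz function $\Psi$, shows that bounded solutions and $L^\infty_tL^2$ solutions are unique and obey Duhamel's formula
\begin{equation}\label{Duh}
\la w(t),\Psi\ra=\la w_0,P_t\Psi\ra+\int_0^t\big(\la f(t-\tau),P_\tau\Psi\ra-\la F(t-\tau),D_vP_\tau\Psi\ra\big)\dd\tau .
\end{equation}
By \cite[Proposition 3.3 and Corollary 3.4]{AGM}, for each integer $s\ge0$ there is a solution in $X^s$ with
\begin{equation}\label{basic}
\|w\|_{X^s}\le C_s\big(\|w_0\|_{H^s}+\sqrt T\|f\|_{L^2_tH^s}+\|F\|_{L^2_tH^s}\big)
\end{equation}
whenever the right side is finite. The same holds for the backward problem.

The vector fields $\gamma=(D_x,D_v+tD_x)$ commute with $L$, $L^*$ and $D_v$, and define equivalent Sobolev norms. In the variables $\phi_{-t}z$ the coefficients of $L$ depend only on $t$, so $L$ commutes with mollification in those variables. This justifies the energy identities and chain rules that we use for functions lying locally in $X^0$.

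\begin{lemma}\label{lem:block}
Let $\Psi$ be a block of scale $\lambda$ and centre $z_0$. For $0\le\tau\le1$, $\alpha\ge0$ and $k\in\{0,1\}$,
\[
\int|z-\phi_{-\tau}z_0|_a^\alpha\,|D_v^kP_\tau\Psi(z)|\dd z\le C\lambda^{\alpha-k}e^{-c\tau/\lambda^2}.
\]
If $\lambda<1$, all moments of $P_\tau\Psi$ vanish.
\end{lemma}

\begin{proof}
If $\Psi=\chi_{\lambda,z_0}$, then $P_\tau\Psi=(P_r\chi)_{\lambda,\phi_{-\tau}z_0}$ with $r=\tau/\lambda^2$. For $\lambda=1$ the functions $P_r\chi$, $r\le1$, are bounded in the Schwartz space.

For $\lambda<1$ the support of $\hat\chi$ is compact and avoids the origin. On it,
\[
q(r,\zeta)\ge c(r|\eta|^2+r^3|\xi|^2)\ge c'(r-1),
\]
and the derivatives of $q$ grow polynomially in $r$. Thus every Schwartz seminorm of $P_r\chi$ is $O(e^{-c''r})$, and its Fourier transform vanishes near the origin. Rescaling finishes the proof.
\end{proof}

\begin{lemma}\label{lem:Sch}
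The operators $P_\tau$ and $S_\tau$, $\tau\le1$, are uniformly bounded on $\mc K^{1/2}$ and $\mc K^{3/2}$. If $F$ is bounded, the solution of \eqref{Kol} is continuous and satisfies
\[
\|w\|_{3/2}\le C\big(\|w_0\|_{3/2}+\|f\|_\infty+[F]_{1/2}\big)
\]
whenever the right side is finite. The same holds for the backward problem.
\end{lemma}

\begin{proof}
We have $|w_0(z+h)-w_0(z)-h_v\cdot D_vw_0(z)|\le[w_0]_{3/2}|h|_a^{3/2}$. When $\lambda<1$, subtract the Taylor polynomial of $w_0$ at $\phi_{-\tau}z_0$ and apply Lemma \ref{lem:block}. When $\lambda=1$, use $\|w_0\|_\infty$. This gives
\begin{equation}\label{pair}
|\la w_0,P_\tau\Psi\ra|\le C\lambda^\alpha\|w_0\|_\alpha,\qquad\alpha=\tfrac12,\tfrac32 .
\end{equation}
In \eqref{Duh}, the contribution of $f$ is at most $C\lambda^2\|f\|_\infty$. As $D_vP_\tau\Psi$ has mean zero, we may subtract from $F$ its value at $\phi_{-\tau}z_0$, so its contribution is at most $C\lambda^{3/2}[F]_{1/2}$. Now apply \eqref{LP}. Continuity follows from Duhamel's formula and \eqref{smooth}.
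\end{proof}

\subsection{Sobolev estimates for composite functions}

\begin{lemma}\label{lem:Moser}
Let $s\ge d+2$. Let $\Theta(z,w)$ be $C^{s+1}$, with derivatives bounded for bounded $w$ and with $\Theta(\cdot,0)\in H^s$. For $w\in H^s$ and $|\beta|=s$, write
\[
\partial^\beta[\Theta(z,w)]=D_w\Theta(z,w)\,\partial^\beta w+E_\beta .
\]
If $\|w\|_{H^{s-1}}\le R$, then
\[
\|\Theta(\cdot,w)\|_{H^{s-1}}\le C_R,\qquad\|E_\beta\|_{L^2}\le C_R\big(1+\|w\|_{H^s}^{1/2}\big).
\]
Moreover $E_\beta$ is bounded in $H^1_{\rm loc}$ in terms of $\|w\|_{H^s}$.
\end{lemma}

\begin{proof}
Note that $\|w\|_\infty\le CR$. For $|\beta|\le s$, the derivative $\partial^\beta[\Theta(z,w)]$ consists of the term $(\partial_z^\beta\Theta)(z,w)$, which is at most $|\partial_z^\beta\Theta(z,0)|+C_R|w|$, and of bounded multiples of products $\partial^{\beta_1}w\cdots\partial^{\beta_k}w$ with $\beta_i\neq0$ and $\sum|\beta_i|\le|\beta|$. We use the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13, \S3]{Tay}:
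\[
\Big\|\prod_i\partial^{\beta_i}f_i\Big\|_{L^2}\le C\sum_i\|f_i\|_{H^n}\prod_{j\ne i}\|f_j\|_\infty,\qquad n=\sum_i|\beta_i| .
\]
It bounds the products of total order at most $s-1$ by $C_R$. The other products in $E_\beta$ have total order $s$ and $k\ge2$. Taking $f_1,f_2$ to be first derivatives of $w$ bounds them by $C_R(1+\|Dw\|_\infty^2)$. Also
\[
\|Dw\|_\infty\le C\|w\|_{H^{s-3/4}}\le C_R\|w\|_{H^s}^{1/4}.
\]
Finally, $DE_\beta$ consists of a bounded term and of bounded multiples of products of total order at most $s+1$, with $k\ge2$ when the order is $s+1$. The same inequality bounds them in terms of $\|w\|_{H^s}$.
\end{proof}

By linearity the lemma also holds with $\gamma^\beta$ in place of $\partial^\beta$. Under Assumption \ref{A2} it applies to $H$, $J$ and $g$.

\section{Linear estimates}\label{sec:lin}

We study the coupled system
\begin{equation}\label{lin}
\left\{
\begin{array}{ll}
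L^*U=f,&U(T)=bM(T)+r,\\[3pt]
LM=\div_v(AD_vU+F)+h,\quad&M(0)=M^0 .
\end{array}\right.
\end{equation}
Here $A(t,z)$ is a measurable symmetric matrix and $b\in C^1_b(\Omega)$. We assume that, for constants $\Lambda\ge1\geq c>0$,
\begin{equation}\label{ell}
|A|,|b|\le\Lambda,\qquad I+b(\phi_{T-t}z)A(t,z)\ge cI .
\end{equation}
In this section $C$ depends only on $c,\Lambda,d$, while the admissible $T$ may also depend on derivatives of the coefficients.

\subsection{Energy estimates}

\begin{prop}\label{prop:L2}
If $T$ is small in terms of $c,\Lambda,\|Db\|_\infty$, every solution $(U,M)\in X^0\times X^0$ of \eqref{lin} satisfies
\[
\|(U,M)\|_{X^0}\le C\mc R,\qquad\mc R:=\|M^0\|_{L^2}+\|r\|_{L^2}+\sqrt T\,\|(f,h)\|_{L^2_{t,z}}+\|F\|_{L^2_{t,z}} .
\]
\end{prop}

\begin{proof}
Let $Y:=\|(U,M)\|_{X^0}$ and $\tilde b(t,z):=b(\phi_{T-t}z)$. Then $(\partial_t+v\cdot D_x)\tilde b=0$ and $|D_v\tilde b|\le2\|Db\|_\infty$. The equations give
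\begin{align*}
\frac{\dd}{\dd t}\int U^2&=\int|D_vU|^2-2\int fU,\\
\frac{\dd}{\dd t}\int\tilde bMU&=-\int\tilde bAD_vU\cdot D_vU+\int\tilde b\,(hU-fM-F\cdot D_vU)\\
&\qquad+\int D_v\tilde b\cdot\Big(\tfrac12MD_vU-\tfrac12UD_vM-U(AD_vU+F)\Big).
\end{align*}
Subtract and integrate in time. At $t=T$ we have $U-\tilde bM=r$. Each term containing $D_v\tilde b$ has an undifferentiated factor $U$ or $M$, whose $L^2_{t,z}$ norm is at most $\sqrt T\,Y$. By \eqref{ell},
\[
\|U(0)\|_{L^2}^2+c\|D_vU\|_{L^2_{t,z}}^2\le C\mc RY+C\sqrt T\|Db\|_\infty Y(Y+\mc R).
\]
Applying \eqref{basic} first to $M$ and then to $U$ gives $Y\le C(\|D_vU\|_{L^2_{t,z}}+\mc R)$. For small $T$ the two inequalities yield $Y\le C\mc R$.
\end{proof}

\begin{cor}\label{cor:bdd}
There is $\rho_0=\rho_0(c,\Lambda,d)>0$ with the following property. Let $(U,M)$ solve \eqref{lin} with $h=0$, let $U,M,D_vU$ be bounded, and suppose that
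\[
|f|\le K(|M|+|D_vU|),\qquad|F|\le K|M|,\qquad|r|\le\rho_0|M(T)| .
\]
If $T$ is small in terms of $c,\Lambda,\|Db\|_\infty,K$, then $\|(U,M)\|_{X^0}\le C\|M^0\|_{L^2}$.
\end{cor}

\begin{proof}
For $0<\kappa\le1$ let $W:=\exp(-\kappa(1+|\phi_{-t}z|^2)^{1/2})$; on the torus, use $v$ in place of $\phi_{-t}z$. Then $(\partial_t+v\cdot D_x)W=0$ and $|D_vW|+|\Delta_vW|\le CW$. The pair $(WU,WM)$ solves \eqref{lin} with data $WM^0$, $Wr$ and
\begin{gather*}
\tilde f=Wf-D_vW\cdot D_vU-\tfrac12U\Delta_vW,\qquad\tilde F=WF-UAD_vW-MD_vW,\\
\tilde h=\tfrac12M\Delta_vW-D_vW\cdot(AD_vU+F).
\end{gather*}
All the sources are in $L^2$, so $Y:=\|(WU,WM)\|_{X^0}$ is finite by \eqref{basic}. Proposition \ref{prop:L2} gives
\[
Y\le C\|M^0\|_{L^2}+(C\rho_0+C_K\sqrt T)Y .
\]
Absorb the last term and let $\kappa\to0$. This bounds $U,M$ in $L^\infty_tL^2$ and $D_vU$ in $L^2_{t,z}$, and \eqref{basic} completes the proof.
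\end{proof}

For the rest of the section, $A=A(z)$ and $b$ belong to $C_b^\infty(\Omega)$, and $h=0$. Condition \eqref{ell} also holds for $\sigma A$, $0\le\sigma\le1$, and for $\sigma=0$ the system is triangular. By the method of continuity, a priori estimates therefore imply solvability.

\begin{prop}\label{prop:Hs}
Let $s\ge1$, and let $\mc R_s$ be defined like $\mc R$, with $H^s$ in place of $L^2$ in the variable $z$. If $T$ is as in Proposition \ref{prop:L2} and $\mc R_s<\infty$, then \eqref{lin} has a solution with
\[
\|(U,M)\|_{X^s}\le C_s\mc R_s+C_{s,A,b}\,\mc R_{s-1},
\]
where $C_s$ depends only on $s,c,\Lambda,d$.
\end{prop}

\begin{proof}
For $|\beta|\le s$, the pair $\gamma^\beta(U,M)$ solves \eqref{lin} with the differentiated data, with $[\gamma^\beta,A]D_vU$ added to $\gamma^\beta F$ and $[\gamma^\beta,b]M(T)$ added to $\gamma^\beta r$. These commutators are bounded in $L^2$ by $C_{s,A,b}\|(U,M)\|_{X^{s-1}}$. Apply Proposition \ref{prop:L2} and induction on $s$.
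\end{proof}

\subsection{Schauder estimates}
We use norms adapted to the length scale $\sqrt T$:
\[
|f|_\alpha:=\|f\circ\delta_{\sqrt T}\|_\alpha=\|f\|_\infty+T^{\alpha/2}[f]_\alpha .
\]
They are algebra norms, uniformly in $T$, and
\begin{equation}\label{scaled}
|f|_{1/2}+\sqrt T\,\big([f]_1+|D_vf|_{1/2}\big)\le C|f|_{3/2}.
\end{equation}

\begin{prop}\label{prop:Hol}
Let $M^0=0$, let $f,F$ be bounded with $[F]_{1/2}<\infty$, and let $r\in\mc K^{3/2}$. If $T$ is small in terms of $c,\Lambda,A,b$, then \eqref{lin} has a continuous solution with
\[
|U|_{3/2}+|M|_{3/2}\le C\big(T\|f\|_\infty+T^{3/4}[F]_{1/2}+|r|_{3/2}\big).
\]
It is the only solution with $U,M,D_vU$ bounded.
\end{prop}

\begin{proof}
Uniqueness follows from Corollary \ref{cor:bdd}. The construction below is made on $\R^{2d}$, and by its uniqueness it gives periodic solutions for periodic data.

\emph{Step 1: reduction to the terminal time.} Substitute $(t,z)\to(Tt,\delta_{\sqrt T}z)$. This replaces $(f,F)$ by $(Tf,\sqrt TF)$ and preserves \eqref{ell}. We may therefore assume that $T=1$ and that
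\[
\e:=[A]_{1/2}+[b]_{1/2}+[b]_{3/2}
\]
is as small as we wish.

Let $L^*U_1=f$ with $U_1(1)=0$, and let $LM_1=\div_v(AD_vU_1+F)$ with $M_1(0)=0$. Both functions are controlled by Lemma \ref{lem:Sch}. Write $U=U_1+P_{1-t}w$. By \eqref{Duh}, $M(1)=M_1(1)-Kw$, where
\[
\la Kw,\Psi\ra=\int_0^1\la AD_vP_\tau w,D_vP_\tau\Psi\ra\dd\tau ,
\]
and $\|Kw\|_{3/2}\le C\|w\|_{3/2}$ by Lemma \ref{lem:Sch}. The terminal condition becomes $w+bKw=r+bM_1(1)$. It thus suffices to prove
\begin{equation}\label{apriori}
\|w\|_{3/2}\le C\|w+bKw\|_{3/2}.
\end{equation}

\emph{Step 2: the frozen symbol.} Let $\Psi^0$ be a standard block of scale $\lambda$ and centre $z_0$. Put $b_0:=b(z_0)$ and $A_\tau:=A(\phi_{-\tau}z_0)$. If $A$ is replaced by the constant matrix $A_\tau$ in the integrand above, $K$ becomes the Fourier multiplier with symbol
\[
k(\zeta)=\int_0^1e^{-q(\tau,\zeta)}A_\tau(\eta+\tau\xi)\cdot(\eta+\tau\xi)\dd\tau .
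\]
Since $\partial_\tau q=|\eta+\tau\xi|^2$, condition \eqref{ell} gives
\[
1+b_0k(\zeta)=e^{-q(1,\zeta)}+\int_0^1e^{-q(\tau,\zeta)}(I+b_0A_\tau)(\eta+\tau\xi)\cdot(\eta+\tau\xi)\dd\tau\ge c .
\]
Moreover
\[
k(\delta_{1/\lambda}\zeta)=\int_0^{\lambda^{-2}}e^{-q(\tau,\zeta)}A_{\lambda^2\tau}(\eta+\tau\xi)\cdot(\eta+\tau\xi)\dd\tau .
\]
As in Lemma \ref{lem:block}, every derivative of this function is bounded on the relevant set $\operatorname{supp}\hat\varrho_i$, uniformly in $\lambda$ and $z_0$. Hence $\hat\Psi:=\hat\Psi^0/(1+b_0k)$ defines a block $\Psi$ with uniform constants, and
\begin{equation}\label{freeze}
\la w,\Psi^0\ra=\la w+bKw,\Psi\ra-\la(b-b_0)Kw,\Psi\ra-b_0\int_0^1\la(A-A_\tau)D_vP_\tau w,D_vP_\tau\Psi\ra\dd\tau .
\end{equation}

\emph{Step 3: the errors.} By \eqref{pair}, the first term on the right of \eqref{freeze} is at most $C\lambda^{3/2}\|w+bKw\|_{3/2}$. For the second, write
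\[
(b-b_0)Kw=(b-b_0)\big(Kw-Kw(z_0)\big)+Kw(z_0)(b-b_0).
\]
The first product is bounded pointwise by $C\e\|w\|_{3/2}|z-z_0|_a^{3/2}$. Also $|\la b-b_0,\Psi\ra|\le C\e\lambda^{3/2}$, by the vanishing moments if $\lambda<1$ and by $[b]_{1/2}\le\e$ if $\lambda=1$. So the second term is at most $C\e\lambda^{3/2}\|w\|_{3/2}$.

For the third term we use $|A-A_\tau|\le\e|z-\phi_{-\tau}z_0|_a^{1/2}$ and $\|D_vP_\tau w\|_\infty\le C\|w\|_{3/2}$. Lemma \ref{lem:block} bounds it by
\[
C\e\|w\|_{3/2}\int_0^1\lambda^{-1/2}e^{-c\tau/\lambda^2}\dd\tau\le C\e\lambda^{3/2}\|w\|_{3/2}.
\]
Now \eqref{LP} gives $\|w\|_{3/2}\le C\|w+bKw\|_{3/2}+C\e\|w\|_{3/2}$, which proves \eqref{apriori} for small $\e$.
\end{proof}

\section{Local well-posedness}\label{sec:lwp}

Fix $m^0\in\mc D$. We consider \eqref{MFG} with an initial datum $\mu\in\mc D$ close to $m^0$. The symbol $o(1)$ denotes a quantity that tends to zero as $T+\|\mu-m^0\|_1\to0$. Put
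\[
A^0:=m^0D^2_{pp}H(0,z,m^0,p^0),\qquad b^0:=\partial_mg(z,m^0),
\]
so that $\mc N=I+b^0A^0$. The matrix $A^0$ is continuous and vanishes at infinity, and $b^0$ is bounded and uniformly continuous. For functions $m,p$ on $[0,T]\times\Omega$ define
\[
\dist(m,p):=\|m-m^0\|_\infty+\sup_t\|p(t)-p^0\circ\phi_{T-t}\|_\infty .
\]
Since $m^0$ vanishes at infinity, $D_pJ[m^0,p^0\circ\phi_{T-t}]\to A^0$ uniformly as $T\to0$. Therefore, as long as $\dist(m,p)\le1$,
\begin{equation}\label{coef}
\|D_pJ[m,p]-A^0\|_\infty+\|\partial_mg(\cdot,m(T))-b^0\|_\infty\le C\dist(m,p)+o(1).
\end{equation}

Our reference pair is the free evolution
\[
\bar m(t):=S_t\mu,\qquad\bar u(t):=P_{T-t}\big[g(\cdot,\bar m(T))\big].
\]

\begin{lemma}\label{lem:ref}
The quantities $\|\bar m-m^0\|_1$, $\ T^{1/4}([\bar m(T)]_{3/2}+\|\bar u\|_{3/2})$ and $\dist(\bar m,D_v\bar u)$ are all $o(1)$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty$ we have $\|S_tf-f\|_1=O(t)$ and $[S_tf]_{3/2}=O(1)$. Density and \eqref{smooth} give the claims about $\bar m$. The bound on $\|\bar u\|_{3/2}$ then follows from \eqref{comp} and Lemma \ref{lem:Sch}.

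Next, $\bar u(T)\to g(\cdot,m^0)$ in $\mc K^1$, and $g(\cdot,m^0)$ is a limit in $\mc K^1$ of $C^2_b$ functions. The quantity $\|D_vP_\tau w-(D_vw)\circ\phi_\tau\|_\infty$ is at most $C\|w\|_1$ in general. It is $O(\sqrt\tau)$ for $w\in C^2_b$, because $D_vP_\tau w=P_\tau(D_v+\tau D_x)w$. Hence $D_v\bar u-p^0\circ\phi_{T-t}\to0$ uniformly.
\end{proof}

\begin{thm}\label{thm:D}
Let $m^0\in\mc D$ satisfy \eqref{N}. There is $C_*$ such that, for every sufficiently small $\rho>0$, there is $\kappa>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $\mu\in\mc D$ and $T+\|\mu-m^0\|_1\le\kappa$, then \eqref{MFG} with datum $\mu$ has exactly one solution with $\dist(m,D_vu)\le\rho$.
\item Two such solutions, with the same $T$ and data $\mu_1,\mu_2$, satisfy
\[
\|(u_1-u_2,m_1-m_2)\|_{X^0}\le C_*\|\mu_1-\mu_2\|_{L^2}.
\]
\end{enumerate}
If moreover $\mc N(z,p)>0$ for all $z$ and all $|p|\le R$, then for $T\le T(R)$ the datum $m^0$ has at most one solution with $\|m\|_\infty+\|D_vu\|_\infty\le R$.
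\end{thm}

\begin{proof}
Choose $c\le1$ with $\mc N\ge3cI$, and let $\Lambda:=2+\|A^0\|_\infty+\|b^0\|_\infty$. Given $\rho$, fix a symmetric $A\in C_c^\infty$ and $b\in C_b^\infty$ with
\[
\|A-A^0\|_\infty+\|b-b^0\|_\infty\le\rho .
\]
As $A$ has compact support, $I+b(\phi_{T-t}z)A(z)\ge2cI$ when $\rho$ and then $T$ are small. Below, $C$ is independent of $\rho,A,b$, while the $o(1)$ terms may depend on them.

\emph{Step 1: the map.} Let $\mc B$ be the complete metric space of continuous pairs with
\[
|u-\bar u|_{3/2}+|m-\bar m|_{3/2}\le\rho\sqrt T .
\]
By \eqref{scaled} and Lemma \ref{lem:ref}, its elements satisfy $\|m\|_1\le C$ and
\[
\dist(m,D_vu)+T^{1/4}\big([D_vu]_{1/2}+[m(T)]_{3/2}\big)\le C\rho+o(1).
\]
Together with \eqref{coef} and \eqref{comp}, this gives on $\mc B$
\begin{equation}\label{small}
|D_pJ[m,D_vu]-A|_{1/2}+|\partial_mg(\cdot,m(T))-b|_{3/2}\le C\rho+o(1),\qquad|\partial_mJ[m,D_vu]|_{1/2}\le C .
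\end{equation}
For $(u,m)\in\mc B$, let $\mc M(u,m)$ be the solution of \eqref{lin} with $M^0=\mu$, $h=0$ and
\begin{equation}\label{map}
f=-H[m,D_vu],\qquad F=J[m,D_vu]-AD_vu,\qquad r=g(\cdot,m(T))-b\,m(T).
\end{equation}
It is obtained by applying Proposition \ref{prop:Hol} to $\mc M(u,m)-(\bar u,\bar m)$. Fixed points of $\mc M$ solve \eqref{MFG}.

\emph{Step 2: contraction.} Take two elements of $\mc B$ at distance $D:=|u_1-u_2|_{3/2}+|m_1-m_2|_{3/2}$. Apply the fundamental theorem of calculus along the segment joining them, which lies in $\mc B$. By \eqref{small} and \eqref{scaled},
\begin{align*}
T\|f_1-f_2\|_\infty&\le C\sqrt T\,D,\\
\sqrt T\,|F_1-F_2|_{1/2}+|r_1-r_2|_{3/2}&\le(C\rho+o(1))D .
\end{align*}
Proposition \ref{prop:Hol} shows that $\mc M$ has Lipschitz constant at most $\frac12$, once $\rho$ and then $\kappa$ are small.

The pair $\mc M(\bar u,\bar m)-(\bar u,\bar m)$ solves \eqref{lin} with $M^0=r=0$, $f=-H[\bar m,D_v\bar u]$ and $F=J[\bar m,D_v\bar u]$. Its norm is therefore at most
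\[
C\big(T+T^{3/4}(1+[D_v\bar u]_{1/2})\big)=o(1)\sqrt T .
\]
So $\mc M$ maps $\mc B$ into itself, and it has a fixed point at distance $o(1)\sqrt T$ from $(\bar u,\bar m)$. This solution satisfies $\dist(m,D_vu)=o(1)$, which is at most $\rho$ for small $\kappa$.

\emph{Step 3: uniqueness and stability.} The difference $(U,M)$ of two solutions with $\dist\le\rho$ solves \eqref{lin}, with $h=0$ and with $A$ replaced by
\[
\tilde A:=\int_0^1D_pJ[m_2,\sigma D_vu_1+(1-\sigma)D_vu_2]\dd\sigma .
\]
The data satisfy
\[
|f|\le C(|M|+|D_vU|),\qquad|F|\le C|M|,\qquad|r|\le(C\rho+o(1))|M(T)| .
\]
By \eqref{coef}, $\|\tilde A-A\|_\infty\le C\rho+o(1)$, so \eqref{ell} holds. Corollary \ref{cor:bdd} gives (ii), with a constant independent of $\rho$, and the uniqueness in (i).

For the last assertion, note that $\mc N(z,p)$ is uniformly positive for $|p|\le R$. A solution bounded by $R$ satisfies $\|m-\bar m\|_\infty\le C_R\sqrt T$ by \eqref{smooth}, so $m\to m^0$ uniformly as $T\to0$. For two such solutions, $\tilde A$ is therefore within $o(1)$ of an average of matrices $m^0D^2_{pp}H(0,z,m^0,p)$ with $|p|\le R$, and these matrices vanish at infinity. Take $b$ close enough to $b^0$, depending on $R$. Then \eqref{ell} and the hypotheses of Corollary \ref{cor:bdd} hold for small $T$, and the two solutions coincide.
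\end{proof}

We turn to Sobolev regularity. The next lemma does not use \eqref{N}.

\begin{lemma}\label{lem:close}
Let Assumption \ref{A2} hold and fix $R$. Every solution with datum $\mu$ and $\|(u,m)\|_{X^s}\le R$ satisfies $\dist(m,D_vu)=o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:Moser}, $H[m,D_vu]$ and $\div_vJ[m,D_vu]$ are bounded in $L^2_tH^{s-1}$. By \eqref{basic}, $m-\bar m$ and $u-P_{T-t}u(T)$ are $O(\sqrt T)$ in $L^\infty_tH^{s-1}$. They are also bounded in $L^\infty_tH^s$, so they tend to zero in $L^\infty_tH^{s-1/2}\subset L^\infty_tC^1_b$. It follows that $u(T)-\bar u(T)$, and hence $u-\bar u$, tends to zero in $C^1_b$. Lemma \ref{lem:ref} completes the proof.
\end{proof}

\begin{thm}\label{thm:Hs}
Let Assumption \ref{A2} hold, and let $m^0\in H^s$ satisfy \eqref{N}. There are $\kappa,R>0$ such that, whenever $T+\|\mu-m^0\|_{H^s}\le\kappa$, system \eqref{MFG} with datum $\mu$ has a solution with $\|(u,m)\|_{X^s}\le R$. For any $R'\ge R$, it is the only solution of norm at most $R'$ if $\kappa$ is small in terms of $R'$. It is classical if $s\ge d+3$.
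\end{thm}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:close} and Theorem \ref{thm:D}. For existence we keep the notation of the previous proof, and allow $C$ to depend on $s$. Fix $R_0$ such that $\sup_t\|\bar m(t)\|_{H^{s-1}}\le R_0-1$ whenever $\|\mu-m^0\|_{H^s}\le1$. Let
\[
\mc B_s:=\Big\{(u,m)\in\mc B:\ \|(u,m)\|_{X^s}\le R,\ \ \sup_t\|m(t)\|_{H^{s-1}}\le R_0\Big\}.
\]
This set contains $(\bar u,\bar m)$ if $R$ is large. We show that $\mc M$ preserves it.

Let $(u,m)\in\mc B_s$. Then $(m,D_vu)$ is bounded by $CR$ in $L^\infty_tH^{s-1}\cap L^2_tH^s$. For $|\beta|=s$, the data \eqref{map} satisfy
\begin{align*}
\partial^\beta F&=(D_pJ-A)\partial^\beta D_vu+\partial_mJ\,\partial^\beta m+E_\beta-[\partial^\beta,A]D_vu,\\
\partial^\beta r&=(\partial_mg-b)\partial^\beta m(T)+E'_\beta-[\partial^\beta,b]m(T),
\end{align*}
where $E_\beta,E'_\beta$ are the remainders of Lemma \ref{lem:Moser} for $J$ and $g$. That lemma, \eqref{small} and H\"older's inequality in time give
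\begin{align*}
\|f\|_{L^2_tH^s}&\le C_R,\\
\|F\|_{L^2_tH^{s-1}}&\le C_R\sqrt T,&\|F\|_{L^2_tH^s}&\le(C\rho+o(1))R+C_RT^{1/4},\\
\|r\|_{H^{s-1}}&\le C',&\|r\|_{H^s}&\le(C\rho+o(1))R+C'(1+R^{1/2}).
\end{align*}
Here $C'$ and $C_R$ may depend on $A,b,R_0$, but $C'$ does not depend on $R$.

Proposition \ref{prop:Hs} provides an $X^s$ solution of the linear system. It equals $\mc M(u,m)$ by Corollary \ref{cor:bdd}. Hence
\[
\|\mc M(u,m)\|_{X^s}\le(C\rho+o(1))R+C'(1+R^{1/2})+C_RT^{1/4}.
\]
The right side is at most $R$ if we choose first $\rho$ small, then $R$ large, and then $\kappa$ small. The new density $\hat m$ has $L(\hat m-\bar m)$ bounded by $C_R$ in $L^2_tH^{s-1}$. So $\|\hat m-\bar m\|_{L^\infty_tH^{s-1}}\le C_R\sqrt T\le1$, and $\mc M$ preserves $\mc B_s$.

The iterates of $(\bar u,\bar m)$ converge uniformly to the fixed point. By weak lower semicontinuity, the fixed point obeys the same Sobolev bounds. Lemma \ref{lem:Moser} and \eqref{basic} then give its continuity in time with values in $H^s$. If $s\ge d+3$, then $H^s\subset C^2_b$, and the equations show that the solution is classical.
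\end{proof}

\section{Necessity of the criterion}\label{sec:ill}

Suppose that \eqref{N} fails at $z_0$. Put $A_0:=A^0(z_0)$ and $b_0:=b^0(z_0)$. Let $e$ be a unit vector in the kernel of $\mc N(z_0)$, and let $a_0:=A_0e\cdot e$. Then
\[
a_0b_0=-1,\qquad m^0(z_0)\ne0 .
\]
Given $\e>0$, choose $\chi\in C_c^\infty$ with $\|\chi\|_{L^2}=1$, supported so near $z_0$ that $m^0\ne0$ and $|A^0-A_0|+|b^0-b_0|\le\e$ on its support. Given $N\ge1$, set
\[
\omega:=\frac{N}{\sqrt T}\,e,\qquad\Xi(t,z):=\chi(\phi_{-t}z)\cos(\omega\cdot v),\qquad\Sigma:=\operatorname{supp}\Xi\subset[0,T]\times\Omega .
\]

\begin{lemma}\label{lem:res}
Let $(U,M)$ solve \eqref{lin} with the constant coefficients $A_0,b_0$ and with $h=0$, and let $Y:=\|(U,M)\|_{X^0}$. If $T$ is small in terms of $\chi$, then
\[
|\la M^0,\Xi(0)\ra|\le\big(|a_0|e^{-N^2/2}+C_{N,\chi}\sqrt T\big)Y+C_N\big(\|F\|_{L^2(\Sigma)}+|\la r,\Xi(T)\ra|+\sqrt T\|f\|_{L^2_{t,z}}\big),
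\]
where $C_N$ does not depend on $\chi$.
\end{lemma}

\begin{proof}
We have $(\partial_t+v\cdot D_x)\Xi=0$. For small $T$,
\[
\|\Xi\|_{L^2_z}\le1,\qquad\|D_v\Xi\|_{L^2_z}\le2|\omega|,\qquad\|D_v^2\Xi+\omega\otimes\omega\,\Xi\|_{L^2_z}\le C_\chi|\omega| .
\]
Let $\mathsf m:=\la M,\Xi\ra$, $\mathsf u:=\la U,\Xi\ra$ and $\ell:=|\omega|^2/2$. Testing the equations with $\Xi$ gives
\[
\mathsf u'=\ell\,\mathsf u+e_1,\qquad\mathsf m'=-\ell\,\mathsf m-2\ell a_0\mathsf u+e_2,
\]
where
\[
\int_0^T(|e_1|+|e_2|)\dd t\le C_\chi N\sqrt T\,Y+2N\|F\|_{L^2(\Sigma)}+\sqrt T\|f\|_{L^2_{t,z}} .
\]
The combination $y:=\mathsf m+a_0\mathsf u$ satisfies $y'=-\ell y+a_0e_1+e_2$. Since $a_0b_0=-1$, the terminal condition gives $y(T)=a_0\la r,\Xi(T)\ra$. As $\ell T=N^2/2$, we obtain
\[
|y(0)|\le e^{N^2/2}\Big(|y(T)|+\int_0^T|a_0e_1+e_2|\dd t\Big),\qquad|\mathsf u(0)|\le e^{-N^2/2}Y+\int_0^T|e_1|\dd t .
\]
Finally, $\mathsf m(0)=y(0)-a_0\mathsf u(0)$.
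\end{proof}

\begin{thm}\label{thm:ill}
Suppose that $m^0\in\mc D$ does not satisfy \eqref{N}.
\begin{enumerate}[(i)]
\item There is no constant $C_*$ for which the conclusions (i)--(ii) of Theorem \ref{thm:D} hold for all small $\rho$.
\item Let Assumption \ref{A2} hold and let $m^0\in H^s$. For all $\kappa,R>0$ and every sufficiently small $T$, there is $\mu\in m^0+C_c^\infty$ with $\|\mu-m^0\|_{H^s}\le\kappa$ for which \eqref{MFG} has no solution with $\|(u,m)\|_{X^s}\le R$.
\end{enumerate}
If $m^0$ is a probability density, so are the perturbed data used in both parts.
\end{thm}

\begin{proof}
For $k=0$ and $k=s$, let
\[
\eta_k:=|\omega|^{-k-1}\,e\cdot D_v\big[\chi\sin(\omega\cdot v-k\pi/2)\big].
\]
These functions have mean zero and are supported where $m^0\ne0$. So their uniformly small multiples can be added to a probability density $m^0$. Moreover $(e\cdot D_v)^k\eta_k=\chi\cos(\omega\cdot v)+O(|\omega|^{-1})$. As $T\to0$ with $N,\chi$ fixed,
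\begin{equation}\label{packet}
\la(e\cdot D_v)^k\eta_k,\Xi(0)\ra\to\tfrac12,\qquad\limsup\|\eta_k\|_{H^k}<1 .
\end{equation}

(i) Suppose that $C_*$ exists. Let $(U,M)$ be the difference of the solutions with data $m^0+\sigma\eta_0$ and $m^0$, where $\sigma>0$ is chosen so that $\sigma\|\eta_0\|_1\le T$. Then $Y\le C_*\sigma$ for small $T$. Write the system for $(U,M)$ as in Step 3 of the proof of Theorem \ref{thm:D}, but with the coefficients $A_0,b_0$. By \eqref{coef},
\[
\|f\|_{L^2_{t,z}}\le CY,\qquad\|F\|_{L^2(\Sigma)}+|\la r,\Xi(T)\ra|\le(C\e+C\rho+o(1))Y .
\]
Apply Lemma \ref{lem:res}, divide by $\sigma$ and let $T\to0$. With \eqref{packet}, this gives
\[
\tfrac12\le C_*\big(|a_0|e^{-N^2/2}+C_N(\e+\rho)\big).
\]
This is false if we choose first $N$ large, and then $\e$ and $\rho$ small.

(ii) Let $\mu:=m^0+\kappa\eta_s$. For small $T$ we have $\|\mu-m^0\|_{H^s}\le\kappa$, and $\|\mu-m^0\|_1\to0$ because $s>1$. Suppose that a solution of norm at most $R$ exists along a sequence $T\to0$. By Lemma \ref{lem:close}, $\dist(m,D_vu)=o(1)$.

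Let $\gamma_e:=e\cdot(D_v+tD_x)$ and $(U,M):=\gamma_e^s(u,m)$, so that $Y\le CR$. This pair solves \eqref{lin} with coefficients $A_0,b_0$ and with
\[
f=-\gamma_e^s\big(H[m,D_vu]\big),\qquad F=(D_pJ-A_0)D_vU+\partial_mJ\,M+E,\qquad r=(\partial_mg-b_0)M(T)+E'.
\]
By Lemma \ref{lem:Moser}, $\|f\|_{L^2_{t,z}}\le C_R$ and $\|\partial_mJ\,M+E\|_{L^2_{t,z}}\le C_RT^{1/4}$. The same lemma bounds $E'$ in $H^1_{\rm loc}$, so an integration by parts gives $\la E',\Xi(T)\ra=O(|\omega|^{-1})$. Using \eqref{coef}, we conclude that
\[
\|F\|_{L^2(\Sigma)}+|\la r,\Xi(T)\ra|\le C\e R+o(1).
\]
On the other hand, $M^0=(e\cdot D_v)^s\mu$. By \eqref{packet} and the Riemann--Lebesgue lemma, $\la M^0,\Xi(0)\ra\to\kappa/2$. Lemma \ref{lem:res} now yields
\[
\kappa/2\le CR\big(|a_0|e^{-N^2/2}+C_N\e\big).
\]
This is false if $N$ and then $\e$ were chosen suitably in terms of $\kappa$ and $R$.
\end{proof}

\section{Quadratic Hamiltonians on arbitrary horizons}\label{sec:quad}

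In this section $T$ is arbitrary and
\[
H=\tfrac12|p|^2+B(t,z,m)\cdot p-V(t,z,m),\qquad\text{so that}\quad\mc N=(1+m^0\partial_mg)I .
\]
By the semigroup property, \eqref{smooth} and Lemma \ref{lem:Sch} remain valid, with constants depending on $T$. Multiplying by a weight as in Corollary \ref{cor:bdd} shows that bounded solutions of \eqref{Kol} with bounded sources lie locally in $X^0$, so the chain rule applies to them. In terms of $\varphi:=e^{-u}$ and $\psi:=me^u$, the two equations in \eqref{MFG} become
\begin{equation}\label{HC}
L^*\varphi+B\cdot D_v\varphi+V\varphi=0,\qquad L\psi=\div_v(B\psi)-V\psi,
\end{equation}
with $B$ and $V$ evaluated at $m=\varphi\psi$.

For the counterexamples, fix $\theta\in C_c^\infty((0,\infty))$ with $0\le\theta\le1$ and $\{\theta=1\}=[1,2]$, and let
\[
g_*(m):=-\int_0^m\frac{\theta(r)}r\dd r .
\]
This function is smooth and bounded. It satisfies $1+mg_*'(m)\ge0$, with equality exactly on $[1,2]$, where $me^{g_*(m)}$ is therefore constant.

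\begin{thm}\label{thm:quad}
Let $0\le m^0\in\mc D$.
\begin{enumerate}[(i)]
\item If $B,V,g$ are bounded and $1+m\partial_mg\ge c>0$ for $m\ge0$, then \eqref{MFG} has a solution for every $T>0$.
\item If $H=\frac12|p|^2$, $g=g_*$ and $\max m^0>1$, then \eqref{MFG} has no solution for any sufficiently small $T$.
\item Let $H=\frac12|p|^2$, let $m^0$ be a probability density with $\max m^0<1$, and let $T>0$. There is a smooth, rapidly decreasing function $W$ such that, for $g=g_*(m)-W(z)$, condition \eqref{N} holds but \eqref{MFG} has no solution with horizon $T$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The map $m\mapsto me^{g(z,m)}$ is a bijection of $[0,\infty)$ with derivative bounded below. Let $\Theta(z,\cdot)$ be its inverse, and put $\Gamma(z,\sigma):=e^{-g(z,\Theta(z,\sigma))}$. This function has two derivatives that are bounded for bounded $\sigma$. Since $\sigma\Gamma=\Theta$, the boundary conditions become
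\[
\varphi(T)=\Gamma(z,\psi(T)),\qquad\psi(0)=m^0/\varphi(0).
\]

Given continuous functions $m(t,z)\ge0$ and $\sigma(z)\ge0$, freeze $B$ and $V$ at $m$. Solve the first equation in \eqref{HC} with $\varphi(T)=\Gamma(z,\sigma)$, and then the second with $\psi(0)=m^0/\varphi(0)$. These are linear equations with bounded coefficients, and they are uniquely solved by iterating Duhamel's formula. The maximum principle, \eqref{smooth} and the singular Gronwall lemma give, in this order,
\[
K^{-1}\le\varphi\le K,\qquad[\varphi(t)]_1\le K(T-t)^{-1/2},\qquad\psi\ge0,\qquad\|\psi\|_{1/2}\le K,
\]
with $K$ independent of $(m,\sigma)$. Hence the map $(m,\sigma)\mapsto(\varphi\psi,\psi(T))$ preserves the set
\[
\{0\le m\le K^2,\ \sigma\ge0,\ \|\sigma\|_{1/2}\le K\},
\]
which is convex and closed for locally uniform convergence.

On this set $\varphi(T)$ is bounded in $\mc K^{1/2}$, so Duhamel's formula bounds $\|\varphi\|_{1/2}$ as well. It also gives local equicontinuity of $\varphi$ and $\psi$ in time. The image is therefore relatively compact. The map is continuous, because any limit of outputs solves the limiting linear problems, whose solutions are unique. The Schauder--Tychonoff theorem provides a fixed point.

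At the fixed point, $B\psi$ is bounded in $\mc K^{1/2}$. Lemma \ref{lem:Sch} and \eqref{smooth} give $\psi(T)\in\mc K^{3/2}$, and hence $\varphi(T)\in\mc K^1$. One more use of Gronwall's lemma shows that $D_v\varphi$ is bounded. Thus $(-\log\varphi,\varphi\psi)$ is a solution.

\smallskip
For (ii) and (iii), let $g=g_*(m)-W(z)$ with $W$ bounded and real analytic, and suppose that a solution exists. By \eqref{HC}, $\varphi(0)=P_T\varphi(T)$ and $\psi(T)=S_T(m^0/\varphi(0))$. The latter is a Gaussian convolution, so it is real analytic, and it vanishes at infinity. Also
\[
m(T)\,e^{g_*(m(T))}=e^W\psi(T),
\]
so $m(T)$ vanishes at infinity too. If $m(T)$ exceeded $1$ somewhere, the open set $\{1<m(T)<2\}$ would be non-empty. The analytic function $e^W\psi(T)$ would equal a positive constant there, hence everywhere, which is impossible. Therefore $m(T)\le1$. For $0\le\Psi\in C_c^\infty$ this gives
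\begin{equation}\label{last}
\int\Psi\ \ge\ \int m(T)\Psi\ =\ \int m^0\,\frac{P_T(\varphi(T)\Psi)}{P_T\varphi(T)},\qquad\text{where}\quad|\log\varphi(T)-W|\le\|g_*\|_\infty .
\end{equation}

(ii) Take $W=0$, and suppose that solutions exist along a sequence $T\to0$. Since $\varphi(T)$ stays between two positive constants, the quotient in \eqref{last} tends pointwise to $\Psi$. Fatou's lemma gives $\int\Psi\ge\int m^0\Psi$ for all such $\Psi$. This contradicts $\max m^0>1$.

(iii) Condition \eqref{N} holds because $m^0<1$. Let $W=nW_0$, where
\[
W_0=e^{-|z|^2}\ \text{ on }\R^{2d},\qquad W_0=e^{-|v|^2}\prod_i(2+\cos2\pi x_i)\ \text{ on }\TT^d\times\R^d .
\]
Choose $0\le\Psi\le1$ equal to $1$ near the unique maximum point of $W_0$, with $\int\Psi<1$. Suppose that solutions exist for arbitrarily large $n$. The kernel of $P_T$ is positive, so the quotient in \eqref{last} tends pointwise to $1$ along these $n$. Fatou's lemma gives $\int\Psi\ge1$, a contradiction.
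\end{proof}

\end{document}
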